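\documentclass{amsart}
\usepackage{amssymb}
\title[Simplicity for Coxeter groups]{A Short Proof of the Simplicity of Reduced $C^{\ast}$-Algebras of Indefinite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Gl}{\mathrm{Gl}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\begin{document}

\begin{abstract}
Fendler proved that an indecomposable Coxeter group of finite rank, whose canonical bilinear form is indefinite and non-degenerate, has a simple reduced $C^{\ast}$-algebra with only one normalised trace. We derive this from textbook properties of the geometric representation, using linear algebra and the Cauchy--Schwarz inequality. A few more lines cover degenerate indefinite forms.
\end{abstract}
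\maketitle

\section{Introduction}

Let $\lambda$ be the left regular representation of a discrete group $G$ on $l^2(G)$, so that $\lambda(g)\delta_h=\delta_{gh}$. The operators $\lambda(g)$ generate the reduced $C^{\ast}$-algebra $C^{\ast}_r(G)$. It carries the normalised trace $\tau(a)=\langle a\delta_{\e},\delta_{\e}\rangle$, where $\e$ is the identity of $G$. For the free group of rank two, Powers \cite{Powers} proved that this algebra is simple and has no other normalised trace. His method was to approximate $\tau(a)1$ by averages of conjugates of $a$.

Now let $(G,S)$ be an indecomposable Coxeter system with $S$ finite, and let $B$ be its canonical bilinear form on $E=\RR^S$. If $B$ is positive semidefinite, then $G$ is finite or affine, hence amenable, and $C^{\ast}_r(G)$ is not simple. Fendler \cite{Fendler} showed that both conclusions of Powers hold when $B$ is indefinite and non-degenerate. He lets a torsion free subgroup of finite index act on a product of trees, excludes solvable normal subgroups by the Lie--Kolchin theorem, and constructs free subgroups. He then returns to $G$ through the icc property and a theorem of Bekka and de~la~Harpe \cite{BekkaHarpe}. (His trees also yield a Haagerup inequality, a separate result which we shall not discuss.)

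Several other proofs are available today, and they allow $B$ to be degenerate. One combines the Zariski density theorem of Benoist and de~la~Harpe \cite{BenoistHarpe} with the theorem of Bekka, Cowling and de~la~Harpe \cite{BCH} on Zariski dense subgroups of semisimple Lie groups; see \cite{Cornulier} and \cite[Corollary~18]{Harpe07}. A second checks that the amenable radical is trivial \cite{Cornulier} and applies the criterion for linear groups of \cite{Poznansky} and \cite[Theorems 1.3 and 1.6]{BKKO}. A third uses rank one isometries of the Davis complex \cite{CF} to obtain acylindrical hyperbolicity \cite[Lemma~7.8]{AMS}, and concludes by \cite{DGO}. For right-angled groups there is also a proof by boundary actions, due to Klisse \cite{Klisse}. Each of these rests on a substantial general theorem on $C^{\ast}$-simplicity, together with a structure theorem for Coxeter groups.

We shall give a proof which needs neither, and which works with $G$ itself throughout. The formula $v\mapsto v-2B(v,\alpha)\alpha$ shows that the reflection in a very long root $\alpha$ moves all of projective space, apart from a neighbourhood of one hyperplane, close to one point. We use this observation twice. First it shows that no line has a finite orbit, from which it follows that the hyperplane has arbitrarily many translates in general position. Then it supplies the elements over which we average.

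The ingredients have the following antecedents. The norm estimate and the final deduction are those of Powers, in the form of \cite[Theorem~14]{Harpe07}, except that our sets have bounded overlap instead of being disjoint. Contracting elements of linear groups were used for $C^{\ast}$-simplicity in \cite{BCH}. Closest to our Proposition~\ref{prop:powers} is the work of Ozawa \cite[\S 8]{Ozawa} and Vigdorovich \cite[\S\S 3--4]{Vigdorovich} on Zariski dense groups, which contains the idea of controlling overlaps by general position and reaches a stronger conclusion, selflessness. The vector $\xi$ of Lemma~\ref{lem:contract} represents a limit root in the sense of \cite{HLR}; the action on limit roots is studied in \cite{DHR}. Lemma~\ref{lem:cover} is a form of de~la~Harpe's irreducibility lemma \cite[Lemma~1]{Harpe87}, and the reduction to lines in its proof is his argument, also used in \cite{Fendler}. Our contribution is the direct route through these ideas. None of the results just mentioned will be assumed.

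\section{Reflections}

Until the final remark, $(G,S)$ is an indecomposable Coxeter system with $S$ finite and $G$ infinite, and the form
\[
B(e_s,e_t)=-\cos\bigl(\pi/m(s,t)\bigr)
\]
on $E=\bigoplus_{s\in S}\RR e_s$ is indefinite and non-degenerate. We put $d=\dim E$ and write $|\cdot|$ for the Euclidean norm. The words \emph{orthogonal} and \emph{isotropic}, applied in $E$, always refer to $B$.

The geometric representation $\sigma:G\to\Gl(E)$ preserves $B$. We abbreviate $\sigma(g)v$ to $gv$. A \emph{root} is a vector $\alpha=ge_s$ with $g\in G$ and $s\in S$. It satisfies $B(\alpha,\alpha)=1$, and the reflection $r_\alpha=gsg^{-1}\in G$ acts by
\begin{equation}\label{eq:refl}
r_\alpha v=v-2B(v,\alpha)\alpha .
\end{equation}
We quote two standard facts, valid for every Coxeter system of finite rank; see \cite[5.4, 5.6 and 6.2]{Humphreys}.
\begin{itemize}
\item[(A)] The representation $\sigma$ is faithful, and its image is discrete in $\Gl(E)$.
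\item[(B)] Every root is positive or negative, that is, its coordinates are all $\geq 0$ or all $\leq 0$. The number of positive roots which $g$ sends to negative roots is the word-length of $g$.
\end{itemize}
They enter only through the following well-known consequences.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(i)] The set of roots is unbounded.
\item[(ii)] No $g\neq\e$ acts as a scalar.
\item[(iii)] The action of $G$ on $E$ is irreducible, and $d\geq 3$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The matrices $\sigma(g)$ have determinant $\pm1$, and their columns are roots. If the roots were bounded, $\sigma(G)$ would lie in a compact subset of $\Gl(E)$, and $G$ would be finite by (A).

(ii) A scalar changes the sign of all roots or of none. There are infinitely many roots, so (B) excludes the first case and gives $g=\e$ in the second.

(iii) Let $V\neq0$ be an invariant subspace. By (\ref{eq:refl}) it contains every $e_s$ to which it is not orthogonal. Since $B$ is non-degenerate, $V$ contains some $e_s$, and since the Coxeter graph is connected, it contains all of them. Finally, if $S$ had at most two elements, $B$ would be positive semidefinite.
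\end{proof}

Let $\PP(E)$ be the projective space of lines in $E$, and let $[v]$ denote the line through a vector $v\neq 0$.

\begin{lem}\label{lem:contract}
There are an isotropic vector $\xi\neq0$ and reflections $r_1,r_2,\ldots$ in $G$ such that $r_kp\to[\xi]$ for every line $p$ not orthogonal to $\xi$. The convergence is uniform on compact sets of such lines.
\end{lem}

\begin{proof}
Choose roots $\alpha_k$ with $|\alpha_k|\to\infty$ such that $\xi_k=\alpha_k/|\alpha_k|$ converges to a unit vector $\xi$. Then $B(\xi,\xi)=\lim|\alpha_k|^{-2}=0$. For $r_k=r_{\alpha_k}$ we have
\[
-\frac{r_kv}{2|\alpha_k|^2}=B(v,\xi_k)\xi_k-\frac{v}{2|\alpha_k|^2}\longrightarrow B(v,\xi)\xi
\]
uniformly for $|v|=1$. On the unit vectors representing a compact set of lines not orthogonal to $\xi$, the factor $B(v,\xi)$ is bounded away from zero. This proves the assertion.
\end{proof}

We fix $\xi$ and the sequence $(r_k)$ from now on.

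\section{The Action on Projective Space}

\begin{lem}\label{lem:lines}
Every $G$-orbit in $\PP(E)$ is infinite.
\end{lem}

\begin{proof}
Suppose that $\mathcal O$ is a finite orbit. Its lines span $E$, so some $p\in\mathcal O$ is not orthogonal to $\xi$. For any such $p$, the sequence $r_kp$ stays in the finite set $\mathcal O$ and tends to $[\xi]$, so $r_kp=[\xi]$ for all large $k$. Hence $[\xi]\in\mathcal O$, and $p$ is unique because $r_k$ is injective.

Thus $[\xi]$ is isotropic and is orthogonal to all lines of $\mathcal O$ but one, namely $p$. By transitivity, $p$ is also isotropic and orthogonal to all lines of $\mathcal O$ but one, which must be $[\xi]$.

For an isotropic vector $v$ and $s\in S$ we have $B(v,sv)=-2B(v,e_s)^2$, which vanishes only if $sv=v$. So $s$ either fixes an isotropic line or sends it to a line not orthogonal to it. It follows that every $s\in S$ preserves the pair $\{[\xi],p\}$. These two lines span an invariant plane, contrary to Lemma~\ref{lem:basic}(iii).
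\end{proof}

\begin{lem}\label{lem:cover}
The orbit $G\xi$ is not contained in a finite union of proper subspaces of $E$.
\end{lem}

\begin{proof}
Suppose that proper subspaces $V_1,\ldots,V_l$ cover $G\xi$. Choose them so that their largest dimension $m$ is minimal and, subject to this, so that as few as possible have dimension $m$. Say $\dim V_1=m$. For $g\in G$ the spaces $gV_j$ also cover $G\xi$. Hence we obtain another covering when we replace $V_1$ by the spaces $V_1\cap gV_j$, $1\leq j\leq l$. By minimality one of these has dimension $m$, that is, $g^{-1}V_1=V_j$ for some $j$. So the non-zero proper subspace $V_1$ has a finite orbit.

Let $V$ be a non-zero subspace of least dimension with a finite orbit. Then $V\neq E$, and by irreducibility $sV\neq V$ for some $s\in S$. The smaller space $V\cap sV$ has a finite orbit too, so it is zero. But it contains the intersection of $V$ with the hyperplane fixed by $s$. Therefore $V$ is a line, which contradicts Lemma~\ref{lem:lines}.
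\end{proof}

\begin{prop}\label{prop:powers}
Let $F\subset G\setminus\{\e\}$ be finite and let $n\geq d$. There are a set $D\subset G$ and elements $h_1,\ldots,h_n\in G$ such that
\begin{itemize}
\item[(a)] $fD\cap D=\emptyset$ for every $f\in F$;
\item[(b)] for every $g\in G$, fewer than $d$ indices $i$ satisfy $h_ig\notin D$.
\end{itemize}
\end{prop}

\begin{proof}
The elements of $F$ have finitely many eigenspaces in $E$, all of them proper by Lemma~\ref{lem:basic}(ii). By Lemma~\ref{lem:cover}, some $g_0\xi$ lies in none of them. So every $f\in F$ moves the point $g_0[\xi]$, and this point has a neighbourhood $U$ in $\PP(E)$ with $fU\cap U=\emptyset$ for all $f\in F$. Then (a) holds for
\[
D=\{g\in G: g[\xi]\in U\}.
\]

Using Lemma~\ref{lem:cover} again, choose $g_1,\ldots,g_n\in G$ successively so that $g_i\xi$ lies in no subspace spanned by fewer than $d$ of the vectors $g_1\xi,\ldots,g_{i-1}\xi$. Then any $d$ of the vectors $g_1\xi,\ldots,g_n\xi$ form a basis. Hence, for a unit vector $v$, fewer than $d$ of the $n$ numbers $|B(v,g_i\xi)|$ vanish. The $d$-th smallest of these numbers is therefore a positive continuous function on the unit sphere. Let $c>0$ be its minimum, and consider the compact sets
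\[
K_i=\{[v]: |v|=1,\ |B(v,g_i\xi)|\geq c\},\qquad 1\leq i\leq n.
\]
Each point of $\PP(E)$ lies outside $K_i$ for fewer than $d$ indices $i$.

No line in $g_i^{-1}K_i$ is orthogonal to $\xi$. By Lemma~\ref{lem:contract} there is thus a $k$ with $r_kg_i^{-1}K_i\subset g_0^{-1}U$ for all $i$. Put $h_i=g_0r_kg_i^{-1}$. Then $h_ig\in D$ whenever $g[\xi]\in K_i$, which gives (b).
\end{proof}

\section{Simplicity and Uniqueness of the Trace}

\begin{thm}[Fendler]
Let $(G,S)$ be an indecomposable Coxeter system with $S$ finite and $G$ infinite. Suppose that $B$ is indefinite and non-degenerate. Then $C^{\ast}_r(G)$ is simple, and $\tau$ is its only normalised trace.
\end{thm}

Both assertions come from the averaging property of Powers, which we prove first.

\begin{lem}\label{lem:average}
For $a\in C^{\ast}_r(G)$ and $\epsilon>0$ there are $n\geq 1$ and $h_1,\ldots,h_n\in G$ with
\begin{equation}\label{eq:average}
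\Bigl\|\frac1n\sum_{i=1}^n\lambda(h_i)^{\ast}a\lambda(h_i)-\tau(a)1\Bigr\|<\epsilon .
\end{equation}
\end{lem}

\begin{proof}
Choose a finite sum $x=\sum_{f\in F}x_f\lambda(f)$ with $\e\notin F$ and $\|a-\tau(a)1-x\|<\epsilon/2$. For $n\geq d$, take $D$ and $h_1,\ldots,h_n$ from Proposition~\ref{prop:powers}. Let $Q$ be the orthogonal projection of $l^2(G)$ onto $l^2(G\setminus D)$. By (a) we have $(1-Q)x(1-Q)=0$, that is,
\[
x=Qx+(1-Q)xQ .
\]
By (b), every unit vector $u\in l^2(G)$ satisfies
\[
\sum_{i=1}^n\|Q\lambda(h_i)u\|^2=\sum_{g\in G}|u(g)|^2\,\#\{i:h_ig\notin D\}\leq d .
\]
For unit vectors $u,w$, these two relations and the Cauchy--Schwarz inequality give
\[
\sum_{i=1}^n|\langle x\lambda(h_i)u,\lambda(h_i)w\rangle|
\leq\|x\|\sum_{i=1}^n\bigl(\|Q\lambda(h_i)w\|+\|Q\lambda(h_i)u\|\bigr)
\leq 2\sqrt{nd}\,\|x\| .
\]
Since averaging fixes $1$ and does not increase norms, the left side of (\ref{eq:average}) is at most $\epsilon/2+2\sqrt{d/n}\,\|x\|$. This is less than $\epsilon$ for large $n$.
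\end{proof}

\begin{proof}[Proof of the theorem]
A normalised trace $\tau'$ takes the value $\tau'(a)$ on the average in (\ref{eq:average}). Hence $|\tau'(a)-\tau(a)|<\epsilon$ for all $a$ and $\epsilon$, and $\tau'=\tau$.

Let $I$ be a two-sided ideal containing some $b\neq0$. Since $b$ commutes with right translations, $b\delta_{\e}\neq0$. So $a=b^{\ast}b/\|b\delta_{\e}\|^2$ lies in $I$ and has $\tau(a)=1$. By Lemma~\ref{lem:average} with $\epsilon=1$, the ideal contains an element at distance less than one from $1$. That element is invertible, and $I=C^{\ast}_r(G)$.
\end{proof}

\begin{rem}
The same proof gives the known extension to degenerate indefinite forms \cite{Cornulier,Harpe07}. Let $\hat E$ be the quotient of $E$ by the radical of $B$. The induced form on $\hat E$ is non-degenerate and invariant, and (\ref{eq:refl}) still holds. After Lemma~\ref{lem:basic} we used nothing else about $E$. So it suffices to prove that lemma for $\hat E$, with $d=\dim\hat E$ and with the roots replaced by their images.

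The matrix $(\delta_{st}-B(e_s,e_t))$ is non-negative and irreducible. By the Perron--Frobenius theorem its largest eigenvalue has an eigenvector $z$ with all $z_s>0$. This is an eigenvector of the matrix of $B$ for its least eigenvalue $\mu<0$. Hence the functional
\[
\varphi(v)=\sum_{s\in S}z_sv_s=\mu^{-1}B(z,v)
\]
descends to $\hat E$. By (B), a root $\alpha$ has the sign of $\varphi(\alpha)$, and $|\varphi(\alpha)|\geq(\min_s z_s)|\alpha|$.

The proof of (i) in $E$ did not use non-degeneracy, so this inequality gives (i) in $\hat E$. An element acting on $\hat E$ as a scalar multiplies $\varphi$ by a constant. It therefore changes the sign of all roots or of none, and (ii) follows as before. The proof of irreducibility is unchanged. If $\dim\hat E\leq2$, then $\hat E$ is a plane of signature $(1,1)$. Since $S$ has at least three elements, there are $s\neq t$ such that the images of $e_s$ and $e_t$ lie on the same branch of the hyperbola $B(v,v)=1$. This forces $B(e_s,e_t)>0$, which is false. So (iii) holds as well.

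The use of the vector $z$ goes back to Vinberg \cite{Vinberg}, compare \cite[\S 2.2]{DHR}. The faithfulness of the action on $\hat E$, which is contained in (ii), is also due to him.
\end{rem}

\end{document}
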